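\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Del}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\wtl}{\widetilde}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Sur}{Sur}

\title{Quasi-unitality beyond the Segal condition}
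\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harpaz and Haugseng proved that the degeneracies of a Segal object can be recovered from its faces. We remove the Segal condition: a semi-simplicial space in which every vertex is the source of an invertible edge has a contractible space of simplicial structures, and an analogous statement holds in any $\infty$-category with finite limits. This is the first case of a sharp theorem, one for each $k$, on recovering all degeneracies from those of the simplices of dimension at most $k-2$. We also settle the uniqueness question for the whole hierarchy of higher Segal conditions. The degeneracies of $d$-Segal objects are determined by the faces exactly when $d\le 3$. For $d=4$ they are determined once those of the vertices are given, and for $d\ge5$ no bounded range of dimensions suffices.
\end{abstract}

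\tableofcontents

\section*{Introduction}

When a simplicial space models an $\infty$-category, its face maps record composition and associativity. Its degeneracy maps record the identities, the unit laws and all the coherences between them. In geometric examples the faces usually come for free, while the degeneracies have to be manufactured. The main theorem of~\cite{har} shows that this work can be skipped: complete Segal spaces are equivalent to complete semiSegal spaces and the maps which preserve invertible edges. Haugseng~\cite[Theorem 4.14]{hau} proved a version without completeness, for Segal objects in any $\infty$-category with finite limits, and deduced the analogue for $n$-fold Segal spaces.

Both proofs rest on the Segal condition, which many simplicial objects of interest do not satisfy. The Waldhausen construction is only $2$-Segal, its higher analogues satisfy the higher Segal conditions of Dyckerhoff and Kapranov~\cite{dk,pog}, and the simplicial nerve of a higher category is rarely a Segal space. Some hypothesis is certainly needed. If $X_n$ is the set of labellings of the edges of $\Del^n$ by a set $S$, then any element of $S$ can serve as the degenerate edge. This suggests three questions:
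\begin{enumerate}
\item Can degeneracies be recovered from faces when there is no composition law?
\item When they cannot, how many of them must be specified in order to determine the rest?
\item For which higher Segal conditions are the degeneracies unique?
\end{enumerate}

For the first question, let $e\colon x\to y$ be an edge of a semi-simplicial space. We call $e$ \textbf{invertible} if, for all $0\le i\le n$, the maps $d_{i+1}$ and $d_i$ identify the space of $(n+1)$-simplices whose edge $\{i,i+1\}$ is $e$ with the space of $n$-simplices whose $i$-th vertex is $x$, respectively $y$. In a semiSegal space this is the notion used in~\cite{har}. The definition also makes sense for a family of edges $T\to X_1$ in an $\infty$-category with finite limits. A simplicial object whose degenerate edges are invertible is called \textbf{stiff}~\cite{gkt}. Segal objects and $2$-Segal objects are stiff, but stiffness does not provide any way of composing edges.

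For the second question, let $\D_p\subseteq\Del$ consist of the maps which are injective or have image of dimension less than $p$. A presheaf on $\D_p$ is a semi-simplicial object in which the simplices of dimension less than $p$ have been given all their iterated degeneracies. Write $U_p$ for restriction to $\D_p$, so that $U_0$ forgets all degeneracies. A simplicial object is \textbf{$k$-stiff} if the horns of $s_i\sig$ at the vertices $i$ and $i+1$ have unique fillers whenever $\dim\sig\ge k$. For $k=1$ this is stiffness. Examples for general $k$ include $k$-hypergroupoids and complicial nerves of $(\infty,k)$-categories.

Our approach is to cut out the desired simplicial object from a right Kan extension. In \S\ref{s:prelim} we express this Kan extension through limits of multi-semi-simplicial spaces, and compute those limits in the groupoid case. In \S\ref{s:markings} we introduce \textbf{unit markings}, which single out candidates for the degeneracies of $(k-1)$-simplices, and answer the first two questions. In \S\ref{s:segal} we answer the third, by applying the first answer to path objects and to the multi-simplicial spaces of \S\ref{s:prelim}.

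In the statements, $\C$ is an $\infty$-category with finite limits. A functor is a \textbf{monomorphism} if it is an equivalence onto a replete, not necessarily full, subcategory.

\begin{mainthm}\label{t:A}
Let $X$ be a semi-simplicial object of $\C$.
\begin{enumerate}
\item $X$ underlies a stiff simplicial object if and only if there is an invertible $u\colon X_0\to X_1$ with $d_1u\simeq\id$. For semi-simplicial spaces it suffices that every vertex be the source of an invertible edge.
\item In that case the space of all simplicial structures on $X$ is contractible.
\item Give $X$ this structure, and let $Y$ be any simplicial object. Then $\Map(Y,X)\to\Map(U_0Y,U_0X)$ is the inclusion of the components of those $\varphi$ for which $\varphi s_0\colon Y_0\to X_1$ is invertible, or equivalently homotopic to $s_0\varphi$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{t:B}
Let $k\ge1$.
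\begin{enumerate}
\item $U_{k-1}$ is a monomorphism on $k$-stiff simplicial objects of $\C$. The objects in its image are those admitting a unit marking, and each has a contractible space of simplicial structures. If $X$ is $k$-stiff and $Y$ is any simplicial object, then $\Map(Y,X)\to\Map(U_{k-1}Y,U_{k-1}X)$ is the inclusion of the components of those maps which preserve the degeneracies $s_i$ of $(k-1)$-simplices up to homotopy relative to the boundary.
\item For $k\ge2$, the functor $U_{k-2}$ is not a monomorphism, even on $k$-stiff simplicial sets.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{t:C}\leavevmode
\begin{enumerate}
\item $U_0$ is a monomorphism on upper $3$-Segal objects of $\C$. These include the Segal, lower $2$-Segal, upper $2$-Segal and $3$-Segal objects.
\item $U_1$ is a monomorphism on $4$-Segal objects of $\C$. These include the lower $3$-Segal objects. The functor $U_0$ is not a monomorphism, even on lower $3$-Segal sets.
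\item No $U_p$ is a monomorphism on lower $4$-Segal spaces, on upper $4$-Segal spaces, or on $d$-Segal spaces for any $d\ge5$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{t:C} gives, for each condition in the hierarchy, the least $p$ for which $U_p$ is a monomorphism, or shows that there is none. In case (1) we also describe the image (Proposition~\ref{p:upper3}). In case (2) we prove uniqueness only, and have no intrinsic criterion for existence.

\subsection*{Relation to other work}

The closest results are those of Harpaz~\cite{har} and Haugseng~\cite{hau}. The latter is deduced from Lurie's theorem on quasi-unital algebras~\cite[\S5.4.3]{ha}. Theorem~\ref{t:A} contains the equivalences of $\infty$-categories in~\cite{har} and~\cite{hau}, and its proof uses none of these theorems. We do not reconstruct the model categories of~\cite{har}. We do take three ideas from that paper: marking invertible edges, using a marked right Kan extension, and computing it over a category of surjections. There the resulting diagram is essentially constant, because of completeness. Here it is not, and Proposition~\ref{p:groupoid} takes the place of that observation.

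Stiff simplicial spaces were introduced by G\'alvez-Carrillo, Kock and Tonks~\cite{gkt}. The theorem that every $2$-Segal space is unital~\cite{fgkpw} shows that degeneracies, when given, make a $2$-Segal space stiff; it does not address their existence or uniqueness. The case $k=2$ of Theorem~\ref{t:B} is related in spirit to the description of a weak unit as a cancellable idempotent~\cite{koc}.

Another line of work replaces the Segal condition by the existence of inner horn fillers. Steimle~\cite{ste}, extending Rourke and Sanderson~\cite{rs}, constructs degeneracies on such semi-simplicial sets, and also on semiSegal spaces. Tanaka~\cite{tan} treats functors, Henry~\cite{hen} constructs weak model structures, and Oldervoll~\cite{old} shows that quasi-unital inner Kan spaces present $\infty$-categories after a localization. In that setting the degeneracies are not unique, and those results neither contain nor follow from ours. Oldervoll asks in the introduction of~\cite{old} whether every quasi-unital inner Kan space underlies a simplicial space. Example~\ref{e:kan} shows that the answer is no.

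\section{Preliminaries and overview}\label{s:prelim}

\subsection{Basic definitions}

We write $\Sp$ for the $\infty$-category of spaces, $\PP(\mathcal A)$ for presheaves of spaces on $\mathcal A$, and $\Del_s=\D_0$ for the category of injective maps in $\Del$. All limits, colimits and fibers are homotopical. A \textbf{subspace} is a union of components, \textbf{surjective} means surjective on $\pi_0$, and a filler is \textbf{unique} if the space of fillers is contractible. We regard $\C$ as a full subcategory of $\PP(\C)$, enlarging the universe if necessary. For a subcomplex $K\subseteq\Del^n$ and a semi-simplicial object $X$, we write $X(K)$ for the limit of $X$ over the faces of $K$. The ordinal sum is denoted by $*$.

A functor is a monomorphism exactly when it induces inclusions of subspaces on mapping spaces and every equivalence between two objects in its image lifts to an equivalence. Monomorphisms are stable under composition and under $\Fun(K,-)$.

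The category $\Del_s$ is weakly contractible, as the natural maps $[n]\to[n]*[0]\leftarrow[0]$ show. We will often use this together with the first of the following two lemmas.

\begin{lem}\label{l:cartesian}
Let $W\to Z$ be a Cartesian transformation of diagrams of spaces, indexed by a weakly contractible category. Then $\lim W\simeq\lim Z\times_{Z(a)}W(a)$ for every object $a$.
\end{lem}
\begin{proof}
The fiber over a point of $\lim Z$ is the limit of the diagram of fibers. All maps in that diagram are equivalences, so the limit agrees with each of its values.
\end{proof}

\begin{lem}\label{l:horns}
Let $v\neq w$ be vertices of $\Del^m$. Then $\Del^m$ is obtained from the union of the edge $\{v,w\}$ and the face opposite $w$ by attaching the faces $I\supsetneq\{v,w\}$ in order of size, each along its horn at $v$.
\end{lem}
\begin{proof}
The missing faces come in pairs $I$ and $I\setminus\{v\}$. Any other codimension one face of $I$ either omits $w$ or is a smaller face containing $v$ and $w$.
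\end{proof}

An $r$-fold semi-simplicial space is a presheaf $Z$ on $\Del_s^r$. For $\kappa=(k_1,\dots,k_r)$ put $|\kappa|=\sum k_i$. A \textbf{horn} $\Lam$ of the representable presheaf $\Del^\kappa$ is obtained by removing the top cell and one face of codimension one. We call $Z_\kappa\to\Map(\Lam,Z)$ a \textbf{horn map of degree $|\kappa|$}.

\subsection{Partial degeneracies and collapsed simplices}

Fix $p\ge0$ and write $U=U_p$. A \textbf{simplicial structure} on a presheaf $X$ on $\D_p$ is a point of the fiber of $U$ over $X$. This fiber is a space, since $U$ is conservative.

Let $\Sigma^n\subseteq U\Del^n$ be the presheaf on $\D_p$ represented by $[n]$. The inclusion is an equality for $n<p$. For a subcomplex $K\subseteq\Del^n$, the presheaf $UK\cap\Sigma^n$ is the colimit of the representable presheaves on the faces of $K$, so maps from it to $X$ form the space $X(K)$. The right adjoint of $U$ is given by
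$$(RX)_n=\Map(U\Del^n,X),$$
and the counit is restriction to $\Sigma^n$.

\begin{define}
Let $f\colon[m]\to[q]$ be a surjection with $q\ge p$, and let $A\subsetneq\Del^q$ be a subcomplex containing $\sk_{p-1}\Del^q$. The \textbf{collapsed simplex} is the pushout
$$C(f,A)=\Sigma^m\coprod_{U(f^{-1}A)\cap\Sigma^m}UA .$$
We abbreviate $C(f,\partial\Del^q)$ to $C(f)$.
\end{define}

The map $f$ induces a map $C(f,A)\to U\Del^q$. The elements of $C(f,A)$ outside $UA$ are the faces $I\subseteq[m]$ for which $f(I)$ is not a face of $A$; we call them \textbf{cells}. If $v\in[m]$ is not alone in its fiber under $f$, then $[m]$ and $[m]\setminus\{v\}$ are cells. Removing them leaves the \textbf{horn} $\Lam_vC(f,A)$. Its inclusion is a pushout of $U\Lam^m_v\cap\Sigma^m\subseteq\Sigma^m$, so extending a map along it amounts to filling an ordinary horn.

Let $\Sur_q$ be the category of surjections onto $[q]$ and injections over $[q]$. Taking fibers identifies it with $\Del_s^{q+1}$. Given $b\colon U\partial\Del^q\to X$, let
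$$Z^b(f)=\{\text{extensions of $b$ to $C(f)$}\},\qquad f\in\Sur_q .$$
This is a $(q+1)$-fold semi-simplicial space. The surjection $f\colon[m]\to[q]$ has degree $m-q$, and $Z^b(\id)$ is the fiber of $X_q\to X(\partial\Del^q)$ determined by $b$.

\begin{lem}\label{l:Z}
Let $q\ge p$ and $b\colon U\partial\Del^q\to X$.
\begin{enumerate}
\item $\lim Z^b$ is the space of extensions of $b$ to $U\Del^q$. The horn maps of $Z^b$ are the restrictions along $\Lam_vC(f)\subseteq C(f)$.
\item Suppose that $X=UY$ and that $b$ comes from a map $\partial\Del^q\to Y$. Then $Z^b$ extends to a $(q+1)$-fold simplicial space $\wtl Z^b$. The map $\lim\wtl Z^b\to\lim Z^b$ is the map induced by the unit $Y_q\to(RUY)_q$ on the fibers over $b$.
\end{enumerate}
\end{lem}
\begin{proof}
In degree $l$ we have
$$C(f)_l=(\partial\Del^q)_l\sqcup\coprod_{g\colon[l]\twoheadrightarrow[q]}\mathrm{Hom}_{\Sur_q}(g,f).$$
Extend $C$ to a colimit-preserving functor from $\PP(\Sur_q)$ to presheaves under $U\partial\Del^q$. Its value on $L$ is then $(\partial\Del^q)_l\sqcup\coprod_gL(g)$ in degree $l$. It therefore takes the terminal presheaf to $U\Del^q$ and the horns of $f$ to the presheaves $\Lam_vC(f)$. This proves (1).

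For (2), let $\wtl Z^b(f)$ be the space of extensions of $b$ to the simplicial set $\Del^m\coprod_{f^{-1}\partial\Del^q}\partial\Del^q$. This is functorial for all maps of surjections over $[q]$, that is, on $\Del^{q+1}$. Restriction to $C(f)$ identifies it with $Z^b(f)$, since both are the fiber of $Y_m\to Y(f^{-1}\partial\Del^q)$ over $bf$. The object $\id$ is terminal in $\Del^{q+1}$, so $\lim\wtl Z^b$ is the space of $q$-simplices $\sig$ with boundary $b$. The image of $\sig$ in $\lim Z^b$ is the family of composites $C(f)\to U\Del^q\to UY$, as claimed.
\end{proof}

\subsection{Multi-semi-simplicial groupoids}

The following computation is the core of the existence proof. The case $r=1$ can also be deduced from the Segal--Puppe argument for semiKan spaces in~\cite{har}; we give a direct proof.

\begin{prop}\label{p:groupoid}
Let $Z$ be an $r$-fold semi-simplicial space whose horn maps of degree at least $2$ are equivalences. Suppose that the source map $d_1\colon Z_\kappa\to Z_0$ is surjective whenever $|\kappa|=1$. Then $\lim Z\to Z_0$ is an equivalence.
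\end{prop}
\begin{proof}
Suppose first that $r=1$. Put $W_n=Z_{[n]*[0]}$, and map $W$ to $Z$ by dropping the last vertex. By Lemma~\ref{l:horns}, the map $W_n\to Z_n\times_{Z_0}W_0$ determined by any vertex of $[n]$ is an equivalence. Hence $W\to Z$ is Cartesian, and Lemma~\ref{l:cartesian} gives
$$\lim W\simeq\lim Z\times_{Z_0}W_0 .$$
Let $T$ be the terminal semi-simplicial set. As $\Del_s$ is weakly contractible, the cone $T*\Del^0$ is the colimit of the simplices $\Del^n*\Del^0$, so $\lim W=\Map(T*\Del^0,Z)$. The cone is built from the edge joining its two vertices by attaching, for each $n\ge1$, the cone on the $n$-simplex of $T$ along $\Lam^{n+1}_{n+1}$. Thus $\lim W\to W_0$ is an equivalence. So $\lim Z\to Z_0$ becomes an equivalence after base change along the surjection $W_0=Z_1\to Z_0$, and is itself an equivalence.

Now let $r>1$. For an $(r-1)$-fold semi-simplicial set $L$ put $Z_n(L)=\Map(L,Z_{n,\bullet})$. Call $L$ good if $\lim_nZ_n(L)\to Z_0(L)$ is an equivalence. Good objects are closed under colimits. We show that each $\Del^\kappa$ is good, by induction on $|\kappa|$. The case $\kappa=0$ was just proved.

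If $\kappa\ne0$, then $\partial\Del^\kappa$ is good by induction. The relative horn maps of
$$Z_\bullet(\Del^\kappa)\lrar Z_\bullet(\partial\Del^\kappa)$$
in dimension $n\ge1$ are horn maps of $Z$ of degree $n+|\kappa|\ge2$, so they are equivalences. A simplex is built from any of its vertices by horn attachments, so this transformation is Cartesian. By Lemma~\ref{l:cartesian}, $\Del^\kappa$ is good.

It follows that $\lim Z\simeq\lim_\kappa Z_{0,\kappa}$. The $(r-1)$-fold object $Z_{0,\bullet}$ satisfies the hypotheses, and we conclude by induction on $r$.
\end{proof}

\section{Unit markings}\label{s:markings}

In this section we prove Theorem~\ref{t:A} and part (1) of Theorem~\ref{t:B}. We fix $k\ge1$ and put $p=k-1$. For $k=1$ the homotopies defined below are simply edges, and the reader may wish to keep this case in mind.

\subsection{Marked homotopies and stiffness}

\begin{define}
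A simplicial space $X$ is \textbf{$k$-stiff} if for all $n\ge k$, $\sig\in X_n$, $0\le i\le n$ and $v\in\{i,i+1\}$, the restriction of $s_i\sig$ to $\Lam^{n+1}_v$ has a unique filler. A simplicial object $X$ of $\C$ is $k$-stiff if $\Map(T,X)$ is $k$-stiff for every $T\in\C$.
\end{define}

The condition says that certain squares are Cartesian, so the two definitions agree for $\C=\Sp$.

\begin{example}
A simplicial space with unique fillers for all horns of dimension greater than $k$ is $k$-stiff. So is a simplicial space with thin simplices in the sense of~\cite{ver}, provided that complicial horns have unique thin fillers and all simplices of dimension greater than $k$ are thin. Indeed, every face of $s_i\sig$ containing $i$ and $i+1$ is degenerate, so the horns in question are complicial.
\end{example}

Write $s^i\colon[n+1]\to[n]$ for the surjection repeating $i$. For $n=p$ put $H_i=C(s^i)$. An \textbf{$i$-homotopy} in $X\in\PP(\D_p)$ is a map $H_i\to X$. It is a $(p+1)$-simplex joining two $p$-simplices with a common boundary, its \textbf{source} $d_{i+1}$ and its \textbf{target} $d_i$, and it is degenerate over that boundary. A $p$-simplex of a simplicial space $Y$ determines the \textbf{degenerate homotopies} $H_i\to U\Del^p\to UY$.

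For $n\ge k$ put $Q^n_i=C(s^i,\sk_{p-1}\Del^n)$. If $\tau\colon[p]\to[n]$ is injective and $\tau(l)=i$, then the preimage of $\tau$ under $s^i$ gives a map $H_l\to Q^n_i$. We call these maps the \textbf{principal homotopies}. They land in $\Lam_vQ^n_i$ for $v\in\{i,i+1\}$.

Suppose we are given subspaces $E_i\subseteq\Map(H_i,X)$ for $0\le i\le p$, whose points we call \textbf{marked}. For a simplicial space $Y$, we call a map $UY\to X$ \textbf{marked} if it takes all degenerate homotopies to marked ones.

\begin{define}\label{d:marking}
The subspaces $E_i$ form a \textbf{unit marking} of $X$ if the following hold.
\begin{enumerate}
\item[(M1)] For each $i$, every $p$-simplex is the source of a marked $i$-homotopy.
\item[(M2)] For $n\ge k$ and $v\in\{i,i+1\}$, every map $\Lam_vQ^n_i\to X$ whose principal homotopies are marked extends uniquely to $Q^n_i$.
\item[(M3)] Let $f\colon[p+2]\to[p]$ be surjective, so that $C(f)$ has three or four cells of dimension $p+1$, each a homotopy. If a map $C(f)\to X$ takes all but one of them to marked homotopies, then it does so for the last one too.
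\item[(M4)] For $n<p$, every map $U\Del^n=\Sigma^n\to X$ is marked.
\end{enumerate}
A unit marking of a diagram $I\to\PP(\D_p)$ is a unit marking of each value, preserved by the maps of the diagram. A unit marking of $X\colon\D_p^{\op}\to\C$ is one of the diagram $T\mapsto\Map(T,X)$.
\end{define}

\begin{prop}\label{p:stiff-marking}
If $X$ is a $k$-stiff simplicial space, then the components of the degenerate homotopies form a unit marking of $UX$.
\end{prop}
\begin{proof}
Conditions (M1) and (M4) are immediate. For the others we need an observation. The source map $\Map(H_i,UX)\to X_p$ has a section, given by the degenerate homotopies. It is therefore surjective on fundamental groups at these points. By the long exact sequence:
\begin{quote}
$(*)$ The marked points of the fiber over $\sig\in X_p$ form a single component of that fiber, namely that of the degenerate homotopy of $\sig$.
\end{quote}
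The same holds for the target map.

For (M2), write $\{i,i+1\}=\{v,w\}$ and let $h\colon\Lam_vQ^n_i\to UX$ have marked principal homotopies. Let $\sig$ be the value of $h$ on the face opposite $w$, and let $\delta$ be the composite $Q^n_i\to U\Del^n\to UX$ determined by $\sig$. The presheaf $Q^n_i$ is built from that face by attaching the cells $(s^i)^{-1}J$ along their horns at $v$. Here $J\subseteq[n]$ runs in order of size over the faces of dimension at least $p$ which contain $i$. The stage before $J=[n]$ is $\Lam_vQ^n_i$.

We show by induction over these stages that $h$ is homotopic to the restriction of $\delta$. If $\dim J=p$, the inductive step is $(*)$. If $\dim J\ge k$, the space of extensions of $\delta$ over the new cell is contractible, by $k$-stiffness applied to $\sig|_J$. Thus $h\simeq\delta|_{\Lam_vQ^n_i}$, and this horn has a unique filler by $k$-stiffness applied to $\sig$.

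For (M3), let $g\colon C(f)\to UX$ be given, and let $[p+2]\setminus\{v\}$ be the cell not known to be marked. The horn $\Lam_vC(f)$ is built from one cell of dimension $p$ by successively attaching two or three homotopies, each along one of its ends. Let $\sig$ be the value of $g$ on that cell. By $(*)$, the restriction of $g$ to the horn is homotopic to that of the composite $\delta\colon C(f)\to U\Del^p\to UX$ determined by $\sig$. This is the horn of a degenerate simplex of dimension $k+1$ at a repeated vertex, so its filler is unique. Hence $g\simeq\delta$, and all the homotopies of $g$ are marked.
\end{proof}

\subsection{The marked right Kan extension}

Let $X\in\PP(\D_p)$ have a unit marking. The marked maps $U\Del^n\to X$ form a simplicial subobject $R^+X\subseteq RX$. A map $Y\to RX$ factors through it exactly when the adjoint map $UY\to X$ is marked.

\begin{prop}\label{p:counit}
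The counit $UR^+X\to X$ is an equivalence.
\end{prop}
\begin{proof}
We show by induction that $(R^+X)_q\to X_q$ is an equivalence. For $q<p$ this is (M4). Let $q\ge p$. By induction $(R^+X)(\partial\Del^q)\to X(\partial\Del^q)$ is an equivalence, so it suffices to compare the fibers over a marked map $b\colon U\partial\Del^q\to X$.

Define $Z^+\subseteq Z^b$ as follows. If $q>p$, put $Z^+=Z^b$. If $q=p$, let $Z^+(f)$ consist of the maps $C(f)\to X$ which take every cell of dimension $p+1$ to a marked homotopy. Every $p$-simplex of $\Del^q$ lies in $\partial\Del^q$, except for the identity when $q=p$. So Lemma~\ref{l:Z} identifies the map on fibers with
$$\lim Z^+\lrar Z^+(\id)=Z^b(\id).$$
It remains to check the hypotheses of Proposition~\ref{p:groupoid}.

Let $f\colon[m]\to[q]$ be a surjection with $m\ge p+2$. We claim that every horn map of $Z^+$ at $f$ is an equivalence. A point of its target is an extension $h\colon\Lam_vC(f)\to X$ of $b$, whose cells of dimension $p+1$ are marked if $q=p$. Since $v$ is not alone in its fiber, we can write $f=f's^i$ with $v\in\{i,i+1\}$. The identity of $\Sigma^m$ and the map $f'\colon\sk_{p-1}\Del^{m-1}\to\partial\Del^q$ induce a map $Q^{m-1}_i\to C(f)$. It exhibits $\Lam_vC(f)\subseteq C(f)$ as a pushout of $\Lam_vQ^{m-1}_i\subseteq Q^{m-1}_i$.

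Consider the principal homotopy associated with $\tau\colon[p]\to[m-1]$. If $f'\tau$ is not surjective, its image in $C(f)$ is a degenerate homotopy of $\partial\Del^q$, which $b$ takes to a marked one. If $f'\tau$ is surjective, then $q=p$ and its image is a cell of dimension $p+1$ of the horn, which $h$ takes to a marked homotopy. By (M2), $h$ extends uniquely to $C(f)$.

This extension lies in $Z^+(f)$. There is something to check only if $q=p$ and the missing face has dimension $p+1$, and that case is (M3). This proves the claim.

The claim covers all horn maps of positive degree when $q>p$, and all those of degree at least $2$ when $q=p$. Finally, when $q=p$ the source maps in degree $1$ are base changes of the maps $E_i\to X_p$, and these are surjective by (M1).
\end{proof}

\begin{thm}\label{t:extension}
Let $X\colon I\to\PP(\D_p)$ be a diagram with a unit marking. Then the space of simplicial structures on $X$ is contractible, and is represented by the objectwise $k$-stiff diagram $R^+X$. For any diagram $Y$ of simplicial spaces,
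$$\Map(Y,R^+X)\lrar\Map(UY,X)$$
is the inclusion of the objectwise marked maps.
\end{thm}
\begin{proof}
The subobjects $R^+X\subseteq RX$ form a subdiagram, since the markings are preserved. The statement on mapping spaces follows by adjunction. By Proposition~\ref{p:counit}, $R^+X$ is a simplicial structure on $X$. For $\sig\in(R^+X)_n$ with $n\ge k$, the principal homotopies of the composite $Q^n_i\to U\Del^n\to X$ are marked. So (M2) shows that $R^+X$ is $k$-stiff.

Let $Y$ be any simplicial structure on $X$. We claim that the equivalence $UY\simeq X$ is marked. This may be checked objectwise. Let $\sig\in Y_p$ have boundary $b$, and use (M1) to choose a marked $i$-homotopy $e$ with source $\sig$. Regard $e$ as an edge in the $i$-th direction of the multi-simplicial space $\wtl Z^b$ of Lemma~\ref{l:Z}. The degenerate triangle $s_0e$ in that direction is a map $C(s^is^i)\to X$. Its three homotopies are $e$, $e$ and the degenerate homotopy of $\sig$. The last of these is marked by (M3), which proves the claim.

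Hence the space of maps of simplicial structures from $Y$ to $R^+X$ is contractible. Thus the $\infty$-groupoid of simplicial structures has a terminal object, and is contractible.
\end{proof}

\subsection{Proof of the main theorems}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{t:B}(1)]
Apply Theorem~\ref{t:extension} to the diagrams $T\mapsto\Map(T,X)$. A simplicial structure on such a diagram has representable terms, because $\D_p$ contains every object of $\Del$. So an object with a unit marking has a contractible space of simplicial structures, and the structure is $k$-stiff.

Conversely, let $X$ be $k$-stiff. Proposition~\ref{p:stiff-marking} provides a unit marking of $UX$, and uniqueness gives $X\simeq R^+UX$. Thus $\Map(Y,X)$ is the space of marked maps $\varphi\colon UY\to UX$. Testing on the universal $p$-simplex, with $T=Y_p$, shows that $\varphi$ is marked exactly when $\varphi s_i$ and $s_i\varphi$ are homotopic as $Y_p$-families of $i$-homotopies, for every $i$. This is the meaning of the condition in the statement. Finally, an equivalence $UY\simeq UX$ is a simplicial structure on $UX$, so it lifts by uniqueness.
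\end{proof}

Now take $k=1$. Then $H_0$ is the edge and $Q^n_i$ is the $(n+1)$-simplex. Condition (M3) is the $2$-out-of-$3$ property, and (M4) is empty. The next lemma shows that there is a canonical choice of marking.

\begin{lem}\label{l:invertible}
Let $X$ be a semi-simplicial space.
\begin{enumerate}
\item An edge $e$ is invertible if and only if, for all $n\ge1$ and $v\in\{i,i+1\}$, every horn $\Lam^{n+1}_v\to X$ whose edge $\{i,i+1\}$ is $e$ has a unique filler.
\item If two edges of a triangle are invertible, then so is the third.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\{i,i+1\}=\{v,w\}$. By Lemma~\ref{l:horns}, the map $d_w$ in the definition of invertibility is the horn map for $\Lam^{n+1}_v$ over $e$, followed by base changes of horn maps of the same kind in lower dimensions. Part (1) follows by induction on $n$.

For (2), fix $a,c\ge-1$, where $[-1]=\emptyset$. For an $m$-simplex $t$, let $F(t)$ be the fiber of $X_{[a]*[m]*[c]}\to X_m$ over $t$. An edge $e\colon x\to y$ is invertible exactly when $F(e)\to F(x)$ and $F(e)\to F(y)$ are equivalences for all $a,c$.

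Let $t$ be a triangle with vertices $x_j$ and edges $e_{jl}$. If $e_{01}$ is invertible, then $F(t)\to F(e_{02})$ and $F(t)\to F(e_{12})$ are equivalences. To see this, apply invertibility to the simplices of shape $[a]*[2]*[c]$ and to those of shape $[2]$, and pass to fibers. Likewise, if $e_{12}$ is invertible, then $F(t)\to F(e_{01})$ and $F(t)\to F(e_{02})$ are equivalences.

It follows that all three maps $F(t)\to F(e_{jl})$ are equivalences when two edges are invertible. For $e_{01}$ and $e_{12}$ this is immediate. For $e_{01}$ and $e_{02}$, the remaining map $F(t)\to F(e_{01})$ is an equivalence because both its source and its target map by equivalences to $F(x_0)$. The third case is symmetric. Each vertex lies on an invertible edge, so all the maps $F(t)\to F(x_j)$ are equivalences as well. Hence the third edge is invertible.
\end{proof}

For a semi-simplicial object of $\C$, we call $e\colon T\to X_1$ \textbf{invertible} if the maps
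$$d_i,\,d_{i+1}\colon T\times_{X_1}X_{n+1}\lrar T\times_{X_0}X_n$$
are equivalences. The fiber products use the edge $\{i,i+1\}$ on the left and the appropriate endpoint of $e$ on the right. Equivalently, the restriction of $e$ along every $T'\to T$ is an invertible edge of $\Map(T',X)$. We call $X$ \textbf{quasi-unital} if there is an invertible $u\colon X_0\to X_1$ with $d_1u\simeq\id$.

In a simplicial object, $s_i$ is a section of $d_i$ and $d_{i+1}$. So $s_0\colon X_0\to X_1$ is invertible exactly when all the maps $s_i\colon X_n\to X_{n+1}\times_{X_1}X_0$ are equivalences, which is the stiffness condition of~\cite{gkt}. By Lemma~\ref{l:invertible}(1) and Proposition~\ref{p:stiff-marking}, stiffness is equivalent to $1$-stiffness.

\begin{proof}[Proof of Theorem~\ref{t:A}]
A stiff simplicial object is quasi-unital, with $u=s_0$. Conversely, let $X$ be quasi-unital, and mark the invertible maps $T\to X_1$. Condition (M1) follows by composing with $u$, and (M2) and (M3) follow from Lemma~\ref{l:invertible}. For a semi-simplicial space we may instead mark the invertible edges of $X$ itself, and then (M1) is the pointwise hypothesis in the statement. Theorem~\ref{t:extension} now gives (1), (2) and the first description in (3). The second description is that of Theorem~\ref{t:B}(1).
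\end{proof}

\begin{cor}
A semi-simplicial $2$-Segal object has a simplicial structure if and only if it is quasi-unital, and the structure is then unique. In such an object, invertibility can be tested on triangles, that is, for $n=1$.
\end{cor}
\begin{proof}
Simplicial $2$-Segal objects are stiff~\cite{fgkpw}, so the first assertion follows from Theorem~\ref{t:A}. For the second, let $w\in\{i,i+1\}$, and cut the polygon with vertex set $[n+1]$ into the triangle spanned by $w$ and its two cyclic neighbours, and the rest. The triangle contains the edge $\{i,i+1\}$. By the $2$-Segal condition, $d_w$ is a base change of the corresponding face map of this triangle.
\end{proof}

\begin{rem}
For a Segal object, two of the four conditions on triangles are automatic. The other two say that composition with the edge is an equivalence on either side. Thus Theorem~\ref{t:A} specializes to~\cite[Theorem 4.14]{hau}. Requiring in addition that the source and target maps from invertible edges to vertices be equivalences gives the comparison in~\cite{har}.
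\end{rem}

\section{Higher Segal objects}\label{s:segal}

We use the description of the higher Segal conditions by cubes, due to Walde~\cite{wal}, in the form given by Hackney and Lynd~\cite[\S3]{hl}. A subset $S\subseteq[n]$ is \textbf{gapped} if it contains no two consecutive elements. It determines the cube $T\mapsto X_{[n]\setminus T}$, for $T\subseteq S$. For $\ell\ge1$, a simplicial or semi-simplicial object is
\begin{itemize}
\item \textbf{lower $(2\ell-1)$-Segal} if this cube is Cartesian for all gapped $S$ with $|S|=\ell+1$;
\item \textbf{lower $2\ell$-Segal} if this holds whenever $0\notin S$;
\item \textbf{upper $2\ell$-Segal} if this holds whenever $n\notin S$;
\item \textbf{upper $(2\ell+1)$-Segal} if this holds whenever $0,n\notin S$.
\end{itemize}
It is \textbf{$d$-Segal} if it is both lower and upper $d$-Segal. The lower $1$-Segal condition is the Segal condition. A lower or upper $d$-Segal simplicial space is $(d+1)$-Segal~\cite[Proposition 2.10]{pog}. All these conditions involve only face maps.

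\subsection{Upper $3$-Segal objects}

Put $\mathcal E=\Fun(\Del_s^{\op}\times\Del_s^{\op},\PP(\C))$. For a simplicial or semi-simplicial object $X$ of $\C$, define the \textbf{path object} $PX$, an object of the same kind in $\mathcal E$, by
$$(PX)_n(a,c)=X_{[a]*[n]*[c]},\qquad a,c\ge0 .$$
If $X$ is upper $3$-Segal, then $PX$ is Segal: apply the condition to the first and last vertices of the middle summand $[n]$, and use induction on $n$.

Let $L\colon\mathcal E\to\PP(\C)$ be the colimit functor. Restriction to the middle summand gives a natural map $\varepsilon\colon LPX\to X$, compatible with $U_0$. It is an equivalence whenever $X$ is simplicial. Indeed, the augmented simplicial objects $X_{[a]*[n]*\bullet}\to X_{[a]*[n]}$ and $X_{\bullet*[n]}\to X_n$ have extra degeneracies, and $\Del_s^{\op}\to\Del^{\op}$ is cofinal~\cite[Lemmas 6.1.3.16 and 6.5.3.7]{htt}.

\begin{prop}\label{p:upper3}\leavevmode
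\begin{enumerate}
\item A semi-simplicial upper $3$-Segal object $X$ has a simplicial structure if and only if $PX$ is quasi-unital and $\varepsilon$ is an equivalence.
\item Let $X$ be a simplicial upper $3$-Segal object and $Y$ any simplicial object. Then $\Map(Y,X)\to\Map(U_0Y,U_0X)$ is the inclusion of the components of those $\varphi$ with $\varphi s_1\simeq s_1\varphi\colon Y_2\to X_3$. These include all equivalences.
\end{enumerate}
In particular, Theorem~\ref{t:C}(1) holds.
\end{prop}
\begin{proof}
The conditions in (1) are necessary, since Segal objects are stiff. If they hold, Theorem~\ref{t:A} gives a simplicial structure on $PX$, and applying $L$ gives one on $LPX\simeq X$.

For (2), the functors $P$ and $L$ and the equivalences $\varepsilon$ exhibit the map in question as a retract of
$$\Map(PY,PX)\lrar\Map(U_0PY,U_0PX).$$
The latter is the inclusion of a subspace by Theorem~\ref{t:A}. Hence so is the former, and $\varphi$ lifts if and only if $P\varphi$ does. If $\varphi$ is an equivalence, then $P\varphi$ lifts by Theorem~\ref{t:A}(2).

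A map which lifts clearly commutes with $s_1$. Conversely, suppose that $\varphi s_1\simeq s_1\varphi$. We must check that $P\varphi$ takes degenerate edges to invertible edges. This can be done after evaluating at $T\in\C$ and at $(a,c)$. Put $W=X_{[0]*\bullet*[0]}$. Keeping the first vertex of $[a]$ and the last vertex of $[c]$ defines a map
$$X_{[a]*\bullet*[c]}=W_{[a-1]*\bullet*[c-1]}\lrar W .$$
By hypothesis, the edges in question map to degenerate, and hence invertible, edges of $W$. An edge of $W_{[a-1]*\bullet*[c-1]}$ over an invertible edge of $W$ is invertible, by the same passage to fibers as in Lemma~\ref{l:invertible}(2).
\end{proof}

\begin{cor}\label{c:multi}
The forgetful functor from $r$-fold simplicial objects of $\C$ which are upper $3$-Segal in each variable to $r$-fold semi-simplicial objects is a monomorphism.
\end{cor}
\begin{proof}
The $(r-1)$-fold objects of this kind form an $\infty$-category with finite limits, computed levelwise. Apply Proposition~\ref{p:upper3} in it to forget the degeneracies in one variable. The remaining functor is $\Fun(\Del_s^{\op},-)$ applied to the functor for $r-1$, so we conclude by induction.
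\end{proof}

\subsection{$4$-Segal objects}

Here $p=1$ and $U=U_1$. The point is that the multi-simplicial spaces of Lemma~\ref{l:Z} satisfy a stronger Segal condition than $X$ does.

\begin{lem}\label{l:4segal}
Let $X$ be a $4$-Segal simplicial space, let $q\ge1$ and let $b\colon\partial\Del^q\to X$. Then $\wtl Z^b$ is upper $3$-Segal in each variable.
\end{lem}
\begin{proof}
Let $f\colon[m]\to[q]$ be a surjection and $B=f^{-1}(i)$. Let $a,c\in B$ be distinct and non-consecutive, with neither an endpoint of $B$. For $B\subseteq V\subseteq[m]$ put
$$K^V=\Del^{V\setminus\{a\}}\cup\Del^{V\setminus\{c\}},\qquad K=K^{[m]} .$$
It suffices to show that $X_m\to X(K\cup f^{-1}\partial\Del^q)$ is an equivalence. Passing to fibers over $X(f^{-1}\partial\Del^q)$ then gives the required Cartesian square.

For $x\in V\setminus B$, the set $\{a,c,x\}$ is gapped in $V$ and contains at most one endpoint of $V$. Its cube is therefore Cartesian. This means that $X(\Del^V)\to X(K^V)$ is a Cartesian transformation of functors of $V$. In particular
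$$X_m\simeq X(K)\times_{X(K^B)}X(\Del^B).$$
Let $N$ be the union of the faces $[m]\setminus f^{-1}(j)$ for $j\ne i$. Their intersections are indexed by the nonempty subsets of $[q]\setminus\{i\}$, which form a weakly contractible poset since $q\ge1$. Lemma~\ref{l:cartesian} gives
$$X(N)\simeq X(K\cap N)\times_{X(K^B)}X(\Del^B).$$
Combining the two formulas, $X_m\simeq X(K)\times_{X(K\cap N)}X(N)=X(K\cup N)$. Finally $K\cup N=K\cup f^{-1}\partial\Del^q$, because the face $[m]\setminus B$ lies in $K$.
\end{proof}

\begin{prop}\label{p:4segal}
$U_1$ is a monomorphism on $4$-Segal objects of $\C$.
\end{prop}
\begin{proof}
It suffices to prove two statements about a $4$-Segal object $X$:
\begin{enumerate}
\item[(a)] the unit $\eta\colon X\to RUX$ is a levelwise monomorphism;
\item[(b)] for any other simplicial structure $X'$ on $UX$, the adjoint map $\eta'\colon X'\to RUX$ factors through $\eta$.
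\end{enumerate}
We form $R$ in $\PP(\C)$, so both statements can be checked objectwise, and we may assume that $X$ is a simplicial space. We argue by induction on the degree $q$. For $q=0$, both $\eta_0$ and $\eta'_0$ are equivalences, since $U\Del^0=\Sigma^0$. Let $q\ge1$.

For (a), the map $X(\partial\Del^q)\to(RUX)(\partial\Del^q)$ is a monomorphism by induction. By Lemma~\ref{l:Z}, the map induced by $\eta_q$ on the fibers over $b$ is $\lim\wtl Z^b\to\lim Z^b$. This is the map induced by forgetting degeneracies on the space of maps from the terminal object to $\wtl Z^b$. It is a monomorphism by Lemma~\ref{l:4segal} and Corollary~\ref{c:multi}. Hence so is $\eta_q$.

For (b), let $\sig'\in X'_q$ have boundary $b'$. By induction $\eta'b'$ factors through $X$, so $Ub'\simeq Ub$ for some $b\colon\partial\Del^q\to X$. Thus $\wtl Z^b$ and $\wtl Z^{b'}$ are two multi-simplicial structures on the same $Z^b$. By Lemma~\ref{l:4segal} and Corollary~\ref{c:multi} they are equivalent as such. Their limits therefore have the same image in $\lim Z^b$, and $\eta'(\sig')$ lies in the image of $\eta_q$.
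\end{proof}

\subsection{Sharpness}

The two propositions below complete the proofs of Theorems~\ref{t:B} and~\ref{t:C}.

\begin{prop}\label{p:sharp}
For each $k\ge2$ there is a presheaf of sets on $\D_{k-2}$ with two distinct $k$-stiff simplicial structures. For $k=2$ they are lower $3$-Segal.
\end{prop}
\begin{proof}
Let $X_n$ be the set of pairs $(\theta,x)$, where $\theta\colon[n]\to[k-2]$ is a map in $\Del$ and $x$ assigns an element of $\{0,1\}$ to each injection $\tau\colon[k-1]\to[n]$. Choose a function $\lambda\colon\mathrm{Hom}_\Del([k-1],[k-2])\to\{0,1\}$. For $\alpha\colon[m]\to[n]$ define $\alpha^*(\theta,x)=(\theta\alpha,x')$, where
$$x'(\tau)=\begin{cases}x(\alpha\tau)&\text{if $\alpha\tau$ is injective,}\\ \lambda(\theta\alpha\tau)&\text{otherwise.}\end{cases}$$
This is a simplicial set $X^\lambda$. An $n$-simplex is the same as a compatible family of simplices indexed by $\sk_{k-1}\Del^n$. Every horn of dimension greater than $k$ contains this skeleton, so $X^\lambda$ is $k$-stiff. For $k=2$ it is lower $3$-Segal, because every edge of $\Del^n$ avoids some element of any three-element set $S$.

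If $\alpha\in\D_{k-2}$ is not injective, then $\theta\alpha\tau$ is not surjective. Hence $U_{k-2}X^\lambda$ does not depend on the values of $\lambda$ on surjections. But the value on a surjection $s$ can be read off from the simplex $s^*(\id,\emptyset)$. Changing that value gives the second structure.
\end{proof}

\begin{prop}
For every $p$ there is an upper $4$-Segal space $X$ such that the space of simplicial structures on $U_pX$ is not connected.
\end{prop}

The opposite of this example is lower $4$-Segal, and both are $d$-Segal for all $d\ge5$. So the proposition proves Theorem~\ref{t:C}(3).

\begin{proof}
Let $r\ge\max(p,1)$, and let $B$ be the nerve of a finite poset with the homotopy type of $S^r$. Let $K$ be the standard simplicial abelian group $K(\mathbb Z,r)$, which vanishes in degrees less than $r$, and let $c\colon B\to K$ be a map. Let $B^\triangleleft$ be obtained by adding a minimum $o$ to the poset. For $\theta\colon\Del^n\to B^\triangleleft$, the preimage $\theta^{-1}B$ is either empty or a face containing the vertex $n$. Let $F(\theta)$ be the Kan complex $\Map(\theta^{-1}B,K)$, and let $c_\theta$ be its vertex $c\circ\theta$. Put
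$$X^c_n=\coprod_{\theta\colon\Del^n\to B^\triangleleft}\ \prod_{0\le i<j\le n}F(\theta).$$
For $\alpha\colon[m]\to[n]$ define $\alpha^*(\theta,x)=(\theta\alpha,x')$, where
$$x'_{ij}=\begin{cases}\alpha^*x_{\alpha(i)\alpha(j)}&\text{if $\alpha(i)<\alpha(j)$,}\\ c_{\theta\alpha}&\text{if $\alpha(i)=\alpha(j)$.}\end{cases}$$
Since $\alpha^*c_\theta=c_{\theta\alpha}$, this defines a simplicial Kan complex $X^c$.

We check that $X^c$ is upper $4$-Segal. Let $S\subseteq[n]$ be gapped, with $|S|=3$ and $n\notin S$. Every edge of $\Del^n$ avoids some element of $S$, so the cube of indexing sets $\{\theta\}$ is Cartesian. Fix $\theta$. Each face $[n]\setminus T$ with $T\subseteq S$ contains $n$, so $F(\theta)\to F(\theta|_{[n]\setminus T})$ is an equivalence. The factor indexed by $i<j$ contributes to the limit of the punctured cube the limit of these spaces over the nonempty subsets $T\subseteq S\setminus\{i,j\}$. This poset has a maximum, so the contribution is $F(\theta)$. Hence the cube is Cartesian.

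If $\alpha\in\D_p$ is not injective, its image has dimension less than $r$, so $c_{\theta\alpha}=0$. Thus $U_pX^c=U_pX^0$ for every $c$. Choose $c$ representing a generator of $H^r(B;\mathbb Z)$, and suppose that $X^c$ and $X^0$ were equivalent as simplicial structures. Their operators $s_0$ would then give homotopic semi-simplicial maps
$$X_{[0]*\bullet}\lrar X_{[1]*\bullet}.$$
Precompose with the semi-simplicial map $U_0B\to X_{[0]*\bullet}$ sending $\tau$ to $(o*\tau,0)$. Both composites land in the union of components on which $\theta$ has the form $o*o*\tau$ with $\tau$ in $B$. On these components, the coordinate $x_{01}$ is a semi-simplicial map to $\Map(\Del^\bullet,K)$. The two resulting maps $U_0B\to\Map(\Del^\bullet,K)$ are $\tau\mapsto c\tau$ and $\tau\mapsto0$. The target is equivalent to the constant diagram on $K$, and the colimit of $U_0B$ is $B$. A homotopy between the two maps would therefore be a null-homotopy of $c$, which is a contradiction.
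\end{proof}

Finally, the uniqueness of fillers in (M2) cannot be weakened to existence, even if one asks only that some simplicial structure exist.

\begin{example}\label{e:kan}
Let $X_0=S^1$, and let $X_1\to X_0\times X_0$ be the double cover $(z,w)\mapsto(z^2,w)$ of the torus. Extend this to a semi-simplicial space by requiring $X_n\to X(\partial\Del^n)$ to be an equivalence for $n\ge2$. Then $X_n\to X(\partial\Del^n)$ is surjective for every $n$, so every horn has a filler. In particular, every edge is an equivalence in the horn-filling sense of~\cite{ste,old}. Every vertex has an endomorphism $e$, and there is a triangle all of whose edges are $e$. So $X$ is a quasi-unital inner Kan space in the sense of~\cite{old}. It has no simplicial structure: $s_0$ would be a section of the cover over the diagonal, where the cover is connected.
\end{example}

\begin{thebibliography}{FGKPW}

\bibitem[DK]{dk} T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. 2244, Springer, 2019; arXiv:1212.3563.

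\bibitem[FGKPW]{fgkpw} M.~Feller, R.~Garner, J.~Kock, M.~U.~Proulx and M.~Weber, \emph{Every 2-Segal space is unital}, Commun. Contemp. Math. 23 (2021); arXiv:1905.09580.

\bibitem[GKT]{gkt} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion II: completeness, length filtration, and finiteness}, Adv. Math. 333 (2018); arXiv:1512.07577.

\bibitem[HL]{hl} P.~Hackney and J.~Lynd, \emph{Higher Segal spaces and partial groups}, arXiv:2507.05437.

\bibitem[Har]{har} Y.~Harpaz, \emph{Quasi-unital $\infty$-categories}, Algebr. Geom. Topol. 15 (2015); arXiv:1210.0212.

\bibitem[Hau]{hau} R.~Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. 149 (2021); arXiv:1901.08264.

\bibitem[Hen]{hen} S.~Henry, \emph{Weak model categories in classical and constructive mathematics}, Theory Appl. Categ. 35 (2020).

\bibitem[Koc]{koc} J.~Kock, \emph{Elementary remarks on units in monoidal categories}, Math. Proc. Cambridge Philos. Soc. 144 (2008).

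\bibitem[HA]{ha} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[HTT]{htt} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Old]{old} T.~P.~Oldervoll, \emph{Quasi-unital inner Kan spaces}, arXiv:2601.11489.

\bibitem[Pog]{pog} T.~Poguntke, \emph{Higher Segal structures in algebraic $K$-theory}, arXiv:1709.06510.

\bibitem[RS]{rs} C.~P.~Rourke and B.~J.~Sanderson, \emph{$\Delta$-sets I: Homotopy theory}, Quart. J. Math. Oxford 22 (1971).

\bibitem[Ste]{ste} W.~Steimle, \emph{Degeneracies in quasi-categories}, J. Homotopy Relat. Struct. 13 (2018); arXiv:1702.08696.

\bibitem[Tan]{tan} H.~L.~Tanaka, \emph{Functors (between $\infty$-categories) that aren't strictly unital}, J. Homotopy Relat. Struct. 13 (2018).

\bibitem[Ver]{ver} D.~Verity, \emph{Weak complicial sets I. Basic homotopy theory}, Adv. Math. 219 (2008).

\bibitem[Wal]{wal} T.~Walde, \emph{Higher Segal spaces via higher excision}, Theory Appl. Categ. 35 (2020); arXiv:1906.10619.

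\end{thebibliography}

\end{document}
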